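\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\KK{{\cal K}}
\newcommand\PP{{\cal P}}

\begin{document}
\title{Uniform Tur\'an density of broken simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_r^{(k)}$ be the $k$-uniform hypergraph with $k+1$ vertices and $r$ edges.
The two original questions of Erd\H os and S\'os on uniform Tur\'an densities concern $F_3^{(3)}$ and $F_4^{(3)}$.
Reiher, R\"odl and Schacht showed that the $(k-2)$-uniform Tur\'an density of $F_3^{(k)}$ is $2^{1-k}$ for every $k$,
and they raised the problem of what happens when there are more edges.
The natural constructions give the lower bound $2^{r-k-2}$,
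which is tight for $r=3$ and, by the recent solution of the uniform tetrahedron problem, for $k=3$.

We show that the $(k-2)$-uniform Tur\'an density of $F_r^{(k)}$ is $2^{-k}k^{\Theta(r^2)}$
for every $r\ge5$ and all sufficiently large $k$, where the implicit constants are absolute.
In particular, the bound $2^{r-k-2}$ does not have the right order of magnitude for any fixed $r\ge 5$.
We also show that the density is $2^{-k+o(k)}$ if and only if $r=o(k)$.
The quadratic exponent comes, in both directions, from the Erd\H os--Szekeres Theorem on monotone subsequences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph $F$
is the limit of the maximum edge density of an $n$-vertex hypergraph with no copy of $F$.
For $k\ge3$, it is unknown for most of the smallest hypergraphs.
The best known constructions typically have large sparse parts, and
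Erd\H os and S\'os~\cite{ErdS82} asked how the answer changes when such parts are forbidden.
Reiher, R\"odl and Schacht~\cite{ReiRS18c} extended their notion to a hierarchy of conditions on $k$-uniform hypergraphs,
and we work with the highest non-trivial level of this hierarchy.
For a $(k-2)$-uniform hypergraph $G$, let $\KK_k(G)$ be the family of $k$-element sets that span a complete subhypergraph of $G$.
An $n$-vertex $k$-uniform hypergraph $H$ is \emph{$(d,\mu)$-dense} if
\[|E(H)\cap\KK_k(G)|\ge d\,|\KK_k(G)|-\mu n^k\]
for every $(k-2)$-uniform hypergraph $G$ on $V(H)$.
The \emph{$(k-2)$-uniform Tur\'an density} $\pi_{k-2}(F)$ is the supremum of all $d$ such that
for every $\mu>0$, there are arbitrarily large $F$-free $(d,\mu)$-dense hypergraphs.
For $k=3$, this is the uniform Tur\'an density of Erd\H os and S\'os.

Erd\H os and S\'os asked specifically about the broken tetrahedron $K_4^{(3)-}$ and the tetrahedron $K_4^{(3)}$.
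Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} proved that $\pi_1(K_4^{(3)-})=1/4$.
Very recently, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and Buci\'c~\cite{Buc26}
gave computer-assisted proofs that $\pi_1(K_4^{(3)})=1/2$, matching a construction of R\"odl~\cite{Rod86}.
Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia~\cite{BucCKMM23} determined the uniform Tur\'an density of tight $3$-uniform cycles, and
Lamaison, Sun and Zhou~\cite{LamSZ26} extended their result to long cycles of every uniformity.
Further background can be found in the survey~\cite{Rei20}.

The two hypergraphs of Erd\H os and S\'os are the first members of a two-parameter family.
For $3\le r\le k+1$, there is a unique $k$-uniform hypergraph with $k+1$ vertices and $r$ edges.
It is formed by $r$ facets of the $k$-dimensional simplex, and we denote it by $F_r^{(k)}$.
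Reiher, R\"odl and Schacht~\cite{ReiRS18c} generalized Mantel's Theorem by proving that $\pi_{k-2}(F_3^{(k)})=2^{1-k}$ for every $k$,
and they raised the problem for larger $r$, where constructions of the same kind give
\begin{equation}
\pi_{k-2}\big(F_r^{(k)}\big)\ge 2^{r-k-2}.\label{eq:RRS}
\end{equation}
The bound \eqref{eq:RRS} is tight in all the cases solved so far, i.e., for $r=3$ and for $(k,r)=(3,4)$.
For fixed $r\ge4$ and large $k$, the only upper bound that we are aware of in the literature
is the bound $(r-2)/k$ on the ordinary Tur\'an density, see~\cite{Sid24}.
In this paper, we determine the exponential term of $\pi_{k-2}(F_r^{(k)})$ exactly and
the degree of its polynomial term up to an absolute constant factor.

\begin{theorem}
\label{thm:fixed}
For every $r\ge5$, there exists $k_0$ such that the following holds for every $k\ge k_0$:
\[k^{r^2/64}\cdot2^{-k}\;\le\;\pi_{k-2}\big(F_r^{(k)}\big)\;\le\;k^{4r^2}\cdot2^{-k}.\]
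The upper bound also holds for $r=4$.
\end{theorem}

So, the bound \eqref{eq:RRS} is too small by a power of $k$ for every fixed $r\ge5$;
when $r=5$, it already fails to be tight for $k=16$.
Our arguments also allow $r$ to grow with $k$, and they identify the range in which the exponential term stays the same.

\begin{theorem}
\label{thm:growing}
Let $r=r(k)$ satisfy $3\le r\le k+1$.
It holds that $\pi_{k-2}(F_r^{(k)})=2^{-k+o(k)}$ if and only if $r=o(k)$.
\end{theorem}

We do not determine the exact degree of the polynomial term, and we have not optimized the constants $1/64$ and $4$.
Whether \eqref{eq:RRS} is tight for $r=4$ and $k\ge4$ remains open;
we show only that it is tight up to a polynomial factor.

The proof of the upper bound has some resemblance to an argument of Buci\'c et al.~\cite{BucCKMM23}.
They sort the vertices of a reduced hypergraph by whether they can be a left or a right neighbor of certain selected vertices.
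If the two roles overlap, a cycle can be embedded, and
if they do not, the density is bounded by the value of an optimization problem.
The same dichotomy is present here, since each edge of $F_r^{(k)}$ has a left and a right role towards the other edges.
An overlap of the two roles is recorded by an object that we call a switch, and
in the absence of switches, an optimization problem bounds the density by $O(2^{-k})$.
In~\cite{BucCKMM23}, Ramsey's Theorem is used to make the local choices simultaneously valid.
This step cannot be used to make many switches simultaneously valid,
since we have only $k$ coordinates and can lose only a polynomial factor.
We use two arguments that originate in the study of the Sauer--Shelah Lemma.
The first is the shifting of Alon~\cite{Alo83} and Frankl~\cite{Fra83},
in the ordered form studied by Anstee, R\'onyai and Sali~\cite{AnsRS02}.
The second is a counting argument modeled on that of Pajor~\cite{Paj85} and on its real-valued version by Mendelson and Vershynin~\cite{MenV03},
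in which we cut the coordinates at stopping times rather than at fixed places.

The classical problem for the same hypergraphs behaves very differently.
Sidorenko~\cite{Sid24} proved that $\pi(F_r^{(k)})=\Omega\big(k^{-1-1/(r-2)}\big)$ for fixed $r$,
so the ordinary Tur\'an density decays only polynomially in $k$, and the degree of the decay is bounded independently of $r$.

The paper is organized as follows.
In Section~\ref{sec:prelim}, we translate the problem to the language of palettes and give the two constructions behind the lower bounds.
In Section~\ref{sec:intersection}, we show that only the sizes of certain sets of colors matter for the upper bound.
Switches are introduced in Section~\ref{sec:switch}, where we prove that sufficiently many of them yield a copy of $F_r^{(k)}$.
In Section~\ref{sec:optim}, we solve the optimization problem and bound the size of a set with few switches.
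These results are combined in Section~\ref{sec:main} to prove Theorems~\ref{thm:fixed} and~\ref{thm:growing}.

\section{Notation and preliminary results}
\label{sec:prelim}

Throughout the paper, $k\ge3$ and $[n]$ stands for $\{1,\ldots,n\}$.
The $p$-th coordinate of a tuple $x$ is $x_p$, and superscripts are used to distinguish tuples.

A \emph{$k$-palette} is a set $\PP\subseteq C^k$, where $C$ is a finite non-empty set of \emph{colors}, and
its \emph{density} is $|\PP|/|C|^k$.
The palette $\PP$ \emph{colors} a $k$-uniform hypergraph $F$
if there are a linear order $\prec$ on $V(F)$ and a map $\varphi:\binom{V(F)}{k-1}\to C$ such that
\[\big(\varphi(e\setminus\{v_1\}),\ldots,\varphi(e\setminus\{v_k\})\big)\in\PP\]
for every edge $e=\{v_1\prec\cdots\prec v_k\}$ of $F$.
The next theorem was proven by Lamaison~\cite{Lam24} for $k=3$ and by Lin, Sun, Wang and Zhou~\cite{LinSWZ26} in general.

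\begin{theorem}[{\cite[Theorem 1.4]{LinSWZ26}}]
\label{thm:palette}
For every $k$-uniform hypergraph $F$,
the density $\pi_{k-2}(F)$ is the supremum of the densities of the $k$-palettes that do not color $F$.
\end{theorem}

A \emph{clique} in a $k$-palette $\PP$ is a set $I\subseteq[k+1]$ of \emph{indices}
for which there are (not necessarily distinct) tuples $x^i\in\PP$, $i\in I$, such that
\begin{equation}
x^i_{j-1}=x^j_i\qquad\mbox{for all $i<j$, $i,j\in I$.}\label{eq:clique}
\end{equation}
Thus, the tuples of the indices to the left of $i$ meet $i$ in the coordinate $i-1$, and
those of the indices to the right of $i$ meet it in the coordinate $i$.
These are the two roles mentioned in Section~\ref{sec:intro}.

\begin{proposition}
\label{prop:clique}
A $k$-palette colors $F_r^{(k)}$ if and only if it has a clique of size $r$.
\end{proposition}

\begin{proof}
An ordering of the vertices of $F_r^{(k)}$ identifies them with $[k+1]$, and
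the edges become the sets $e_i=[k+1]\setminus\{i\}$, $i\in I$, for an $r$-element set $I$.
Every $r$-element set $I\subseteq[k+1]$ arises from some ordering.
If $i<j$, then the set $[k+1]\setminus\{i,j\}$ is obtained from $e_i$ by deleting its $(j-1)$-th vertex,
it is obtained from $e_j$ by deleting its $i$-th vertex, and it is contained in no other $k$-element set.
Hence, tuples $x^i$ assigned to the edges $e_i$ come from a single map $\varphi$ exactly when \eqref{eq:clique} holds.
\end{proof}

We now present the constructions.
Both start with tuples in which odd and even coordinates use complementary sets of colors, and both permit a few exceptions.
The first one already shows that \eqref{eq:RRS} is not tight for $r\ge5$ and large $k$.

\begin{proposition}
\label{prop:lower1}
Let $3\le r\le k+1$ and $t=\lfloor(r-3)/2\rfloor$. It holds that
\[\pi_{k-2}\big(F_r^{(k)}\big)\ge 2^{-k}\sum_{s=0}^{t}\binom{\lfloor k/2\rfloor}{s}.\]
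\end{proposition}

\begin{proof}
Let $\PP\subseteq\{0,1\}^k$ consist of the tuples in which all odd coordinates and at most $t$ even coordinates are equal to $1$.
The density of $\PP$ is the right side of the inequality.
Consider a clique $I$ with tuples $x^i$.
If $i<j$ are both odd, then $x^i_{j-1}=x^j_i=1$ and $j-1$ is even.
Applying this to the smallest odd index $i$, we see that $I$ has at most $t+1$ odd indices.
If $i<j$ are both even, then $x^j_i=x^i_{j-1}=1$.
Applying this to the largest even index $j$, we see that $I$ has at most $t+1$ even indices.
So $|I|\le2t+2<r$, and the bound follows from Theorem~\ref{thm:palette} and Proposition~\ref{prop:clique}.
\end{proof}

For $r=5$, the bound is $(\lfloor k/2\rfloor+1)2^{-k}$, which exceeds $2^{3-k}$ when $k\ge16$.
In the second construction, the split of the colors varies slightly along the tuple.
It follows a sequence of length $m^2$ with no monotone subsequence of length $m+1$,
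so that a clique can profit from only $O(m)$ of the $m^2$ permitted exceptions.

\begin{proposition}
\label{prop:lower2}
Let $m\ge1$, $k\ge6m^2$ and $4m+3\le r\le k+1$. It holds that
\[\pi_{k-2}\big(F_r^{(k)}\big)\ge 2^{-k}\left(\frac{k}{300\,m^6}\right)^{m^2/2}.\]
\end{proposition}

\begin{proof}
Set $M=m^2$, $n=\lceil\sqrt{kM}\rceil$ and $s=\lfloor k/(2M)\rfloor$.
Note that $M<n\le2\sqrt{kM}$ and $s\ge k/(3M)$.
Split $[k]$ into $M$ intervals, called \emph{segments}, such that
each is a union of at least $s$ pairs of the form $\{2b-1,2b\}$, except that the last one also contains $k$ if $k$ is odd.
Label the segments from left to right by the pairs $(u,v)\in[m]^2$ in the lexicographic order.
The union of the $m$ segments with the same $u$ is a \emph{block}.
For $p$ in the segment $(u,v)$, set $\lambda(p)=n+um+1-v$, so that $n<\lambda(p)\le n+M$.
The following holds for all $p<p'$:
\begin{itemize}
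\item $\lambda(p)<\lambda(p')$ if $p$ and $p'$ lie in different blocks, and
\item $\lambda(p)>\lambda(p')$ if $p$ and $p'$ lie in different segments of the same block.
\end{itemize}
An even coordinate $p$ is \emph{exceptional} in a tuple $x$ if $x_p=\lambda(p)$.
Let $\PP\subseteq[2n]^k$ consist of the tuples $x$ such that
$x_p\le\lambda(p)$ for all odd $p$, $x_p\ge\lambda(p)$ for all even $p$, and
each segment contains at most one exceptional coordinate.

Consider a clique $I$ in $\PP$ with tuples $x^i$.
If $i<j$ are odd indices of $I$, then $i<j-1$ and
\[\lambda(j-1)\le x^i_{j-1}=x^j_i\le\lambda(i).\]
Hence, $i$ and $j-1$ lie in the same block, and if they lie in the same segment, then $j-1$ is exceptional in $x^i$.
In particular, all the coordinates $j-1$, where $j$ is an odd index of $I$ other than the smallest one, lie in a single block.
Suppose that three of them, say $j-1<j'-1<j''-1$, lie in the same segment.
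This segment contains $j$, so both $j'-1$ and $j''-1$ are exceptional in $x^j$, which is impossible.
It follows that $I$ has at most $2m+1$ odd indices.

If $i<j$ are even indices of $I$, then $i<j-1$ and
\[\lambda(i)\le x^j_i=x^i_{j-1}\le\lambda(j-1).\]
Hence, if $i$ and $j-1$ lie in the same block, then they lie in the same segment and $i$ is exceptional in $x^j$.
Suppose that a block contains three even indices $i<i'<j$ of $I$.
This block contains $j-1$, so $i$ and $i'$ lie in the segment of $j-1$ and both are exceptional in $x^j$, which is impossible.
Allowing for the index $k+1$, which is in no block, we obtain that $I$ has at most $2m+1$ even indices.
We conclude that $|I|\le4m+2<r$, i.e., $\PP$ does not color $F_r^{(k)}$.

To estimate the density of $\PP$, we count the tuples with exactly one exceptional coordinate in each segment.
These coordinates can be chosen in at least $s^M$ ways.
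Consider a pair $\{2b-1,2b\}$ with $\lambda(2b)=n+\sigma$.
It can be colored in $n+\sigma\ge n$ ways if $2b$ is exceptional, and in
$(n+\sigma)(n-\sigma)\ge n^2-M^2\ge n^2(1-M/k)$ ways otherwise.
If $k$ is odd, the last coordinate can be colored in at least $n$ ways.
Since $1-M/k\ge e^{-2M/k}$, the density of $\PP$ is at least
\[2^{-k}\left(\frac sn\right)^M\left(1-\frac Mk\right)^{k/2}
  \ge2^{-k}\left(\frac{\sqrt k}{6e\,M^{3/2}}\right)^M
  \ge2^{-k}\left(\frac{k}{300\,M^3}\right)^{M/2}.\]
The proposition now follows from Theorem~\ref{thm:palette}.
\end{proof}

\section{Intersection lemmas}
\label{sec:intersection}

Each equality in \eqref{eq:clique} asks for a color that is available to two different tuples.
Such a color certainly exists if the two sets of available colors are too large to be disjoint.
In this section, we replace a palette with a set of integer vectors that records the sizes of these sets.

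Let $C$ be a set of $n$ colors.
For $\ell\ge0$ and $\PP\subseteq C^\ell$, we define a set $\PP^*\subseteq[n]^\ell$ recursively.
If $\ell=0$, then $\PP^*=\PP$, i.e., $\PP^*$ contains the empty tuple if and only if $\PP$ does.
If $\ell\ge1$, set $\PP_c=\{x\in C^{\ell-1}:(c,x)\in\PP\}$ for $c\in C$, and
let $\PP^*$ consist of the vectors $(y_1,\ldots,y_\ell)\in[n]^\ell$ such that
$(y_2,\ldots,y_\ell)\in(\PP_c)^*$ for at least $y_1$ colors $c$.

\begin{lemma}
\label{lm:shift}
Let $\PP\subseteq C^k$ be a palette with $n$ colors. It holds that $|\PP^*|=|\PP|$.
In addition, if $I\subseteq[k+1]$ and there are vectors $y^i\in\PP^*$, $i\in I$, such that
$y^i_{j-1}+y^j_i>n$ for all $i<j$, $i,j\in I$, then $I$ is a clique in $\PP$.
\end{lemma}

\begin{proof}
The number of vectors of $\PP^*$ that extend a given vector $(y_2,\ldots,y_k)$
is the number of colors $c$ with $(y_2,\ldots,y_k)\in(\PP_c)^*$.
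Hence $|\PP^*|=\sum_c|(\PP_c)^*|$, and the first statement follows by induction on the length of the tuples.

For the second statement, we build each tuple $x^i$, $i\in I$, from its first coordinate to its last.
When $p$ coordinates of $x^i$ have been chosen, let ${\cal Q}\subseteq C^{k-p}$ be the set of their completions to a tuple of $\PP$.
We maintain that $(y^i_{p+1},\ldots,y^i_k)\in{\cal Q}^*$.
This is true for $p=0$, and for $p=k$ it says that $x^i\in\PP$.
By the definition of ${\cal Q}^*$, at least $y^i_{p+1}$ choices of the next coordinate preserve this property;
we call these colors \emph{available}.

Go through all pairs $(i,j)$, $1\le i<j\le k+1$, in the lexicographic order.
At the pair $(i,j)$, we choose $x^i_{j-1}$ if $i\in I$, and we choose $x^j_i$ if $j\in I$.
The pairs containing a fixed index $i$ appear in the order $(1,i),\ldots,(i-1,i),(i,i+1),\ldots,(i,k+1)$,
so the coordinates of $x^i$ are indeed chosen in the order $1,\ldots,k$.
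If only one of $i$ and $j$ is in $I$, we take any available color.
If both are in $I$, the two sets of available colors have at least $y^i_{j-1}+y^j_i>n$ elements in total,
and we use a color from their intersection for both $x^i_{j-1}$ and $x^j_i$.
The resulting tuples satisfy \eqref{eq:clique}.
\end{proof}

We next round the sizes, so that the number of their values does not depend on the number of colors.
Let $h\ge2$ be an integer.
A \emph{heavy clique} in a set $Z\subseteq[2h]^k$ is a set $I\subseteq[k+1]$ for which there are vectors $z^i\in Z$, $i\in I$, such that
\[z^i_{j-1}+z^j_i\ge2h+2\qquad\mbox{for all $i<j$, $i,j\in I$.}\]

\begin{lemma}
\label{lm:round}
Let $h\ge2$.
If a $k$-palette with density $d$ has no clique of size $r$,
then there is a set $Z\subseteq[2h]^k$ with at least $d\,(2h)^k$ elements that has no heavy clique of size $r$.
\end{lemma}

\begin{proof}
Replacing each color with $2h$ copies changes neither the density nor the cliques of a palette.
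So, we may assume that our palette $\PP$ has $n=2hw$ colors for an integer $w$.
Let $Z$ be the set of the vectors $(\lceil y_1/w\rceil,\ldots,\lceil y_k/w\rceil)$, $y\in\PP^*$.
Each vector of $Z$ arises from at most $w^k$ vectors of $\PP^*$, and so $|Z|\ge dn^k/w^k=d\,(2h)^k$ by Lemma~\ref{lm:shift}.
If integers $a$ and $b$ satisfy $\lceil a/w\rceil+\lceil b/w\rceil\ge2h+2$, then $a+b>2hw=n$.
Hence, Lemma~\ref{lm:shift} implies that every heavy clique in $Z$ is a clique in $\PP$.
\end{proof}

\section{Structural results}
\label{sec:switch}

In this section and the next, an integer $h\ge2$ is fixed and we consider vectors in $[2h]^\ell$.
A \emph{switch} is a triple $(a,s,s')$ of integers such that $h<a<2h$ and $s,s'\in[\ell-1]$; we permit $s=s'$.
We call $a$ the \emph{level} of the switch and $s$, $s+1$, $s'$ and $s'+1$ its \emph{coordinates}.
The four \emph{requests} of the switch are the following conditions on a vector $z$:
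\[z_s>a,\qquad z_{s+1}>2h-a,\qquad z_{s'}>2h-a\qquad\mbox{and}\qquad z_{s'+1}>a.\]
The first two requests express that the two roles of the index $s+1$ overlap.
The last two express the same for the index $s'+1$, with the thresholds swapped.

A sequence $g_1,\ldots,g_t$ of switches is a \emph{chain}
if all coordinates of $g_p$ are smaller than all coordinates of $g_{p+1}$ for every $p\in[t-1]$.
A set $Z\subseteq[2h]^\ell$ \emph{shatters} the chain
if for every choice of one request from each of its switches, some vector of $Z$ satisfies all the $t$ chosen requests.
In particular, $Z$ shatters a single switch if each of its four requests is satisfied by some vector of $Z$.

The next lemma shows why a switch carries both orders of the thresholds:
one order is useful when the levels increase along the chain and the other when they decrease.

\begin{lemma}
\label{lm:embed}
Let $r\ge3$.
If $Z\subseteq[2h]^k$ shatters a chain of more than $(r-1)\min\{r-1,h-1\}$ switches,
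then $Z$ has a heavy clique of size $r$.
\end{lemma}

\begin{proof}
If the chain has more than $(r-1)^2$ switches,
then the Erd\H os--Szekeres Theorem~\cite{ErdS35} gives $r$ switches whose levels are non-decreasing or non-increasing along the chain.
If it has more than $(r-1)(h-1)$ switches, then $r$ of them have the same level.
In either case, let $(a_p,s_p,s'_p)$, $p\in[r]$, be these switches in the order of the chain;
they form a chain shattered by $Z$.

If $a_1\le\cdots\le a_r$, set $i_p=s_p+1$ and $b_p=a_p$.
Otherwise, set $i_p=s'_p+1$ and $b_p=2h-a_p$.
In both cases, it holds that $i_1<\cdots<i_r$ and $b_1\le\cdots\le b_r$, and the conditions
\[z_{i_p-1}>b_p\qquad\mbox{and}\qquad z_{i_p}>2h-b_p\]
are requests of the $p$-th switch.
For each $p\in[r]$, choose a vector $z^{i_p}\in Z$ that
satisfies the former request for all the switches after the $p$-th one and the latter request for all the switches before it.
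If $p<q$, then
\[z^{i_p}_{i_q-1}+z^{i_q}_{i_p}\ge(b_q+1)+(2h-b_p+1)\ge2h+2.\]
Hence, $\{i_1,\ldots,i_r\}$ is a heavy clique.
\end{proof}

\section{Sets with few switches}
\label{sec:optim}

We start with the sets that shatter no switch at all.
Bounding their size amounts to maximizing the product of the largest values taken in the individual coordinates.

\begin{lemma}
\label{lm:optim}
Let $\ell\ge0$. If $Z\subseteq[2h]^\ell$ shatters no switch, then $|Z|\le2(h+1)^\ell$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is non-empty.
Let $w_p$ be the maximum of $z_p$ over $z\in Z$, and note that $|Z|\le w_1\cdots w_\ell$.
For an integer $a$ with $h<a<2h$, set
\[B_a=\{p\in[\ell]:w_p>a\}\qquad\mbox{and}\qquad S_a=\{p\in[\ell]:w_p\le2h-a\}.\]
If there were $s,s'\in[\ell-1]$ with $s\in B_a$, $s+1\notin S_a$, $s'\notin S_a$ and $s'+1\in B_a$,
then $Z$ would shatter the switch $(a,s,s')$.
So, the map $p\mapsto p+1$ sends $B_a\setminus\{\ell\}$ into $S_a$, or
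the map $p\mapsto p-1$ sends $B_a\setminus\{1\}$ into $S_a$.
In both cases,
\begin{equation}
|B_a|\le|S_a|+1.\label{eq:BS}
\end{equation}

We claim that every $w\in[2h]$ satisfies
\begin{equation}
\log w\le\log(h+1)+\sum_{a=h+1}^{2h-1}\big({\bf 1}[w>a]-{\bf 1}[w\le2h-a]\big)\log\frac{a+1}{a}.\label{eq:log}
\end{equation}
If $w\ge h+1$, the sum telescopes to $\log\frac{w}{h+1}$ and \eqref{eq:log} holds with equality.
If $w\le h$, the sum telescopes to $-\log\frac{2h+1-w}{h+1}$, and
\eqref{eq:log} follows from the inequality $w(2h+1-w)\le(h+1)^2$.
Summing \eqref{eq:log} over $w_1,\ldots,w_\ell$ and using \eqref{eq:BS}, we obtain that
\[\log(w_1\cdots w_\ell)\le\ell\log(h+1)+\sum_{a=h+1}^{2h-1}\log\frac{a+1}{a}=\ell\log(h+1)+\log\frac{2h}{h+1},\]
which yields the lemma.
\end{proof}

We next show that each additional switch costs only a factor polynomial in $h$.
The idea is to free the coordinates of a vector one at a time, from left to right, and to stop as soon as a switch appears.
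Lemma~\ref{lm:optim} controls the coordinates freed before that moment, and induction controls the remaining ones.

\begin{lemma}
\label{lm:count}
Let $\ell\ge0$ and $t\ge0$.
If $Z\subseteq[2h]^\ell$ shatters no chain of $t+1$ switches, then
\[|Z|\le2(h+2)^\ell\big(64h^4\big)^t.\]
\end{lemma}

\begin{proof}
Set $D=64h^4$. We proceed by induction on $t$.
If $Z$ shatters no switch, in particular if $t=0$, the bound follows from Lemma~\ref{lm:optim}.
So, assume that $t\ge1$ and that $Z$ shatters a switch.

For $0\le L\le\ell$ and $v\in[2h]^{\ell-L}$, define the \emph{fiber} of $v$ to be the set
\[Z(v)=\{u\in[2h]^L:(u,v)\in Z\}.\]
For $z\in Z$, let $L(z)$ be the smallest $L$ such that the fiber of $(z_{L+1},\ldots,z_\ell)$ shatters a switch.
Such $L$ exists because the fiber for $L=\ell$ is $Z$ itself, and $L(z)\ge2$ because a switch has at least two distinct coordinates.

Fix $L$ with $2\le L\le\ell$.
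For a switch $g$ with coordinates in $[L]$, let $Z_g$ be the set of all $v\in[2h]^{\ell-L}$ such that $Z(v)$ shatters $g$.
We claim that $Z_g$ shatters no chain of $t$ switches.
Suppose that it does, and view the switches $g_1,\ldots,g_t$ of this chain as switches on the coordinates $L+1,\ldots,\ell$.
Given one request from each of $g,g_1,\ldots,g_t$,
we can choose $v\in Z_g$ that satisfies the last $t$ requests and then $u\in Z(v)$ that satisfies the first one.
Since $(u,v)\in Z$, the set $Z$ shatters the chain $g,g_1,\ldots,g_t$, contrary to the assumption.
Hence, the induction hypothesis gives
\[|Z_g|\le2(h+2)^{\ell-L}D^{t-1}.\]

We now count the vectors $z\in Z$ with $L(z)=L$.
The vector $(z_{L+1},\ldots,z_\ell)$ belongs to $Z_g$ for one of the at most $hL^2$ switches $g$ with coordinates in $[L]$.
There are at most $2h$ choices of $z_L$.
Finally, $(z_1,\ldots,z_{L-1})$ belongs to the fiber of $(z_L,\ldots,z_\ell)$.
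This fiber shatters no switch by the minimality of $L(z)$, and so it has at most $2(h+1)^{L-1}$ elements by Lemma~\ref{lm:optim}.
Writing $\xi=\frac{h+1}{h+2}$, we obtain that the number of vectors $z$ with $L(z)=L$ is at most
\[hL^2\cdot2(h+2)^{\ell-L}D^{t-1}\cdot2h\cdot2(h+1)^{L-1}\le2(h+2)^\ell D^{t-1}\cdot4hL^2\xi^L.\]
Since $h\ge2$, it holds that
\[\sum_{L\ge1}4hL^2\xi^L=\frac{4h\,\xi(1+\xi)}{(1-\xi)^3}\le8h(h+2)^3\le D,\]
and the lemma follows by summing over $L$.
\end{proof}

\section{Main result}
\label{sec:main}

The results of the last three sections combine to an upper bound that is valid for all values of the parameters.

\begin{theorem}
\label{thm:upper}
Let $k\ge3$, $3\le r\le k+1$ and $h\ge2$ be integers, and set $t=(r-1)\min\{r-1,h-1\}$. It holds that
\[\pi_{k-2}\big(F_r^{(k)}\big)\le2^{1-k}\left(1+\frac2h\right)^k\big(64h^4\big)^t.\]
\end{theorem}

\begin{proof}
Consider a $k$-palette with density $d$ that does not color $F_r^{(k)}$.
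By Proposition~\ref{prop:clique} and Lemma~\ref{lm:round},
there is a set $Z\subseteq[2h]^k$ with at least $d\,(2h)^k$ elements and no heavy clique of size $r$.
By Lemma~\ref{lm:embed}, the set $Z$ shatters no chain of $t+1$ switches.
Hence, Lemma~\ref{lm:count} yields that
\[d\,(2h)^k\le|Z|\le2(h+2)^k\big(64h^4\big)^t.\]
The statement now follows from Theorem~\ref{thm:palette}.
\end{proof}

It remains to derive the two theorems stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $r\ge4$. Theorem~\ref{thm:upper} applied with $h=k$ gives
\[2^k\,\pi_{k-2}\big(F_r^{(k)}\big)\le2e^2\big(64k^4\big)^{(r-1)^2},\]
which is at most $k^{4r^2}$ when $k$ is sufficiently large.

We now turn to the lower bound.
If $5\le r\le27$, we use Proposition~\ref{prop:lower1}.
It bounds $2^k\pi_{k-2}(F_r^{(k)})$ from below by a positive constant multiple of $k^{\lfloor(r-3)/2\rfloor}$, and
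in this range
\[\left\lfloor\frac{r-3}{2}\right\rfloor\ge\frac{r-4}{2}>\frac{r^2}{64}.\]
If $r\ge28$, we use Proposition~\ref{prop:lower2} with $m=\lfloor(r-3)/4\rfloor$.
It bounds $2^k\pi_{k-2}(F_r^{(k)})$ from below by a positive constant multiple of $k^{m^2/2}$, and
in this range
\[\frac{m^2}{2}\ge\frac{(r-6)^2}{32}>\frac{r^2}{64}.\]
The constants depend on $r$ only and the inequalities between the exponents are strict,
so the lower bound holds for all sufficiently large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Set $t=\lfloor(r-3)/2\rfloor$.
Since $t\le\lfloor k/2\rfloor$, Proposition~\ref{prop:lower1} implies that
\[2^k\,\pi_{k-2}\big(F_r^{(k)}\big)\ge\sum_{s=0}^t\binom ts=2^t.\]
Hence, the density is always at least $2^{-k}$, and it can be $2^{-k+o(k)}$ only if $r=o(k)$.
Conversely, suppose that $r=o(k)$.
For every fixed $h\ge2$, the last factor in the bound of Theorem~\ref{thm:upper} is at most $(64h^4)^{rh}=2^{o(k)}$, and so
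\[\limsup_{k\to\infty}\Big(2^k\,\pi_{k-2}\big(F_r^{(k)}\big)\Big)^{1/k}\le1+\frac2h.\]
As $h$ can be arbitrarily large, we conclude that $\pi_{k-2}(F_r^{(k)})=2^{-k+o(k)}$.
\end{proof}

\end{document}
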